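# Collisional thermalization of a Stark-localized lattice Bose gas: a quartic law and a universal relaxation curve

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how a dilute three-dimensional lattice Bose gas thermalizes when it is Stark localized by a parabolic trap. For the linearized Boltzmann equation with the exact two-body Hubbard scattering amplitude, we prove that every $U>0$ restores equilibrium with nearest-neighbor tunneling $t$ alone. In the localized, high-temperature limit the thermalization time is proportional to $(\hbar/n_0t)(k_BT/t)^4$, where $n_0$ is the central filling. After a narrow barrier is removed, Mardia's $B$ statistic falls to a plateau at $8/15$ of its initial value. It leaves the plateau with stretching exponent $5/8$ and finally decays as $(\ln\tau)^{7/2}/\tau$. We also prove two nonlinear speed limits that allow next-nearest-neighbor tunneling, one of them for the exact quantum dynamics. The results indicate that collisions in the lowest band cannot fully equilibrate a deep-lattice gas within the 500 tunneling times reported experimentally.

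## I. Introduction

A potential gradient localizes a particle in a lattice because the band can absorb only a finite energy. Interacting particles can evade this constraint by moving in opposite directions. How efficiently they do so decides whether a trapped lattice gas can reach equilibrium during an experiment.

Rigorous work on interacting Stark localization has mostly concerned chains. It includes spectral localization and confinement at fixed particle number [1,2] and bounds on the total dipole moment [3]. In two dimensions, interacting pairs can move perpendicular to the field [4]. At finite density, Mandt, Rapp, and Rosch [5] derived subdiffusive spreading in a uniform tilt from a relaxation-time model. Their analysis covers overdamped Bloch oscillations and leaves the weakly damped limit open. Fourth-order diffusion in a tilt also follows from hydrodynamic and perturbative arguments [6–8], and sixth-order diffusion has been proposed for strong harmonic traps [7].

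Experiments have observed collision-induced transport [9] and subdiffusion in a tilted lattice [6]. Wadleigh, Kowalski, and DeMarco [10] removed a barrier from a trapped three-dimensional Bose gas and found non-exponential relaxation lasting up to 500 tunneling times. They concluded that equilibrium was reached at every lattice depth. A two-particle calculation led them to exclude the Hubbard $U$ as the cause, and they suggested terms beyond the Hubbard model, such as next-nearest-neighbor tunneling. The mechanism, the law for the timescale, and the form of the relaxation remained undetermined.

We address these questions for the Hamiltonian

$$
H=-\sum_{i\ne j}t_{ij}b_i^\dagger b_j+\frac U2\sum_i n_i(n_i-1)+\sum_iV_in_i ,\qquad U>0. \tag{1}
$$

Unless stated otherwise, tunneling connects nearest neighbors of a cubic lattice with unit spacing. The dispersion is then $te(k)$, with $e(k)=-2\sum_{\alpha=1}^3\cos k_\alpha$. We write the trap as $V(r)=k_BT\,u(x)$, where $x=r/\ell$ and $\ell$ is the cloud size. Here $u$ is any fixed positive-definite quadratic form, so the trap may be anisotropic and misaligned with the lattice.

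A dilute thermal gas is described by the Boltzmann equation

$$
\hbar\partial_\tau f_1+t\nabla e\cdot\nabla_rf_1-\nabla V\cdot\nabla_kf_1
=4\pi t\!\int\! dk_2\,dk_3\,|\mathcal T|^2\delta(\Delta e)\,(f_3f_4-f_1f_2). \tag{2}
$$

The hold time is $\tau$, the Brillouin zone has unit measure, $f_i=f(r,k_i)$, and $\Delta g=g_1+g_2-g_3-g_4$. With $K=k_1+k_2=k_3+k_4$ modulo $2\pi$ and $\Omega=e_1+e_2$, the exact two-body amplitude is [11]

$$
\mathcal T=\frac1{t/U-G(K,\Omega)},\qquad G=\int\frac{dq}{\Omega+i0-e(q)-e(K-q)} .
$$

We abbreviate $d\mu=4\pi|\mathcal T|^2\delta(\Delta e)\,dk_1dk_2dk_3$.

The equilibrium state is $f_{\rm eq}=n_0\exp(-u-\eta e)$. The dynamics depend on $U/t$ and on

$$
\eta=\frac t{k_BT},\qquad \gamma=\frac{F}{n_0t},
$$

where $F=k_BT/\ell$ is the typical gradient. The Stark-localized regime is $\eta\ll1\ll\gamma$. Bloch orbits are then small compared with the cloud and are traversed many times between collisions.

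Equation (2) is the standard description for $n_0\ll1$ and $F\ll t$, and we do not derive it from Eq. (1). Theorems 1–3 concern Eq. (2). Theorem 4 concerns Eq. (1) without approximation. All proofs are in the Supplemental Material.

## II. State Preparation

Following Ref. [10], we consider a barrier along the imaging direction that is removed at $\tau=0$. Let $u_\perp(x)$ be the minimum of $u$ along the line of sight through $x$. The barrier occupies the cylinder $u_\perp<a$. A hard wall prepares

$$
f_0=e^{a}f_{\rm eq}\,\mathbf 1_{u_\perp>a}. \tag{3}
$$

This state has the same atom number as $f_{\rm eq}$, because $u_\perp$ is exponentially distributed in equilibrium.

A barrier much lower than $k_BT$ prepares $f=f_{\rm eq}(1+h)$, with a small initial perturbation $h_0\propto-\mathbf 1_{u_\perp<a}$. In that case we linearize Eq. (2). More generally, we allow any $h_0$ that is even in $k$ and lies in $\mathcal H=L^2(e^{-u}dx\,dk)$.

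The experiment had $T\simeq210$ nK, a mean trap frequency of 54.6 Hz, a barrier radius of 14 sites, and a peak filling of 0.2. These values give $a\simeq0.095$.

## III. Analysis of Dynamics

The observable of Ref. [10] is Mardia's statistic $B=\frac18\langle(\mathbf y^T\Sigma^{-1}\mathbf y)^2\rangle-1$. Here $\mathbf y$ is the centered image coordinate and $\Sigma$ is its covariance. We use the unmasked image.

By affine invariance we may take $u=|x|^2$ when evaluating $B$. Shifts and shears of the image do not contribute at first order. Linearizing $\langle u_\perp^2\rangle/2\langle u_\perp\rangle^2-1$ therefore gives

$$
B=\left\langle\left(1-2u_\perp+\tfrac12u_\perp^2\right)h\right\rangle_{\rm eq}. \tag{4}
$$

Let $\Pi$ be the orthogonal projection in $\mathcal H$ onto functions of $u$ alone. On such functions define

$$
(\phi,\psi)=\int_0^\infty\! u^{1/2}e^{-u}\phi\psi\,du,\qquad
\mathfrak a(\phi,\psi)=\int_0^\infty\! u^{1/2}e^{-2u}\phi''\psi''du .
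$$

Let $A$ be the self-adjoint operator of the form $\mathfrak a$ on its maximal domain. It acts as

$$
A\phi=u^{-1/2}e^{u}\left(u^{1/2}e^{-2u}\phi''\right)''. \tag{5}
$$

**Theorem 1 (thermalization and its timescale).** *Fix $U/t\in(0,\infty]$, and let $h(\tau)$ solve the linearized Eq. (2).*

*(a) For all $\eta,\gamma>0$, $h(\tau)$ converges weakly to the linearized thermal state with the same atom number and energy. In particular, $B\to0$.*

*(b) Define*

$$
\tau_*=\frac{\hbar}{\kappa n_0t}\left(\frac{k_BT}{t}\right)^4,\qquad \kappa=\frac1{16}\int d\mu\,[\Delta(e^2)]^2 . \tag{6}
$$

*Then $0<\kappa<600$. Let $\eta\to0$ and $\gamma\to\infty$ at any relative rate, and choose $\tau_1$ so that $\eta^2n_0t\tau_1/\hbar\to\infty$. Then*

$$
\sup_{\tau\ge\tau_1}\left\|h(\tau)-e^{-(\tau/\tau_*)A}\,\Pi h_0\right\|_{\mathcal H}\longrightarrow0 . \tag{7}
$$

The Hubbard term thus suffices for thermalization. Each collision changes an atom's energy by at most the bandwidth, and equilibrium is reached through collisions with many successive partners. A two-particle calculation does not probe this process.

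Relaxation has two stages. The density first becomes uniform on each equipotential. Atoms then cross equipotentials on the much longer time $\tau_*$. This second stage is slow because the two partners in a collision change their energies by opposite amounts, which cancels ordinary diffusion in energy. Similar fourth-order operators serve as model approximations in wave kinetics [12]. Here Eq. (5) is an exact limit, and $U$ enters only through $\kappa$.

We next find the shape of the relaxation. Averaging the polynomial in Eq. (4) over an equipotential gives

$$
p(u)=1-\tfrac43u+\tfrac4{15}u^2 .
$$

Take the limit (7) for a weak barrier, and then let $a\to0$. Since $A$ is self-adjoint, $B(\tau)/B(0)$ tends to the thermal average of $e^{-\sigma A}p$ along the barrier axis:

$$
\mathcal B(\sigma)=\frac1{\sqrt\pi}\int_0^\infty u^{-1/2}e^{-u}\,(e^{-\sigma A}p)(u)\,du,\qquad \sigma=\tau/\tau_* . \tag{8}
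$$

This curve is independent of $U$ and of the trap geometry.

**Theorem 2 (universal relaxation curve).** *As $\sigma\to0$,*

$$
\mathcal B(\sigma)=\frac8{15}\left[1-C_1\sigma^{5/8}+o(\sigma^{5/8})\right],\qquad
C_1=\frac{\Gamma(1/8)\Gamma(3/8)}{5\sqrt\pi\,\Gamma(5/8)}\simeq1.40 . \tag{9}
$$

*As $\sigma\to\infty$,*

$$
\mathcal B(\sigma)\sim\frac{16}{45\sqrt\pi}\,\frac{(\ln\sigma)^{7/2}}{\sigma}. \tag{10}
$$

The first stage therefore removes only $7/15$ of the signal. The second begins like a stretched exponential with exponent $5/8$, but no stretched exponential describes its tail. The tail comes from the dilute edge of the cloud, where collisions are rare. The same degeneracy of the collision rate occurs in trapped continuum gases [13].

To assess next-nearest-neighbor tunneling, we now allow a general band and return to the hard wall.

**Theorem 3 (required number of collisions).** *Consider the nonlinear Eq. (2) with any smooth dispersion of bandwidth $W$ and any reversible, energy-conserving collision kernel. Take a solution that starts from Eq. (3) and obeys the moment equations and the H theorem. If $\mathcal N(\tau)$ is the mean number of collisions per atom up to time $\tau$, the single-particle energy $E$ satisfies*

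$$
\left|\langle E^2\rangle_\tau-\langle E^2\rangle_0\right|\le\tfrac14W^2\sqrt{a\,\mathcal N(\tau)} . \tag{11}
$$

*For $W\le k_BT$, moving $\langle E^2\rangle$ halfway to its equilibrium value requires*

$$
\mathcal N\ge9a\,(k_BT/W)^4 . \tag{12}
$$

Additional tunneling terms enter this bound only through $W$, so they cannot remove the quartic law.

A weaker limit holds without any kinetic approximation. Define

$$
Q_0=\sum_i\sum_{m=0}^{n_i-1}(V_i+Um)^2 .
$$

Apart from multiply occupied sites, $Q_0=\sum_iV_i^2n_i$ is a fourth spatial moment of the cloud. With $c_i=-\sum_jt_{ij}b_j$ and $\mu_i=V_i+Un_i$, set

$$
Q=Q_0+\sum_i\left(b_i^\dagger\mu_ic_i+c_i^\dagger\mu_ib_i\right)+\sum_ic_i^\dagger c_i . \tag{13}
$$

This construction is in the spirit of the modified energies used for nonlinear Schrödinger equations [14].

**Theorem 4 (exact quantum bound).** *On any finite lattice, for any real symmetric $t_{ij}$ and any potential,*

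$$
[H,Q]=U\sum_i\left(c_i^{\dagger2}b_i^2-b_i^{\dagger2}c_i^2\right). \tag{14}
$$

*Suppose also that $V_i\ge0$, and that $V_i\le2V_j+V_*$ whenever $t_{ij}\ne0$, with $V_*\ge0$. For any $N$-atom state, let $J=\max_i\sum_j|t_{ij}|$ and $\bar E=\langle H\rangle/N+J$. Then*

$$
\frac{|\langle Q_0\rangle_\tau-\langle Q_0\rangle_0|}N\le(4\bar E+U)\frac{J^2\tau}\hbar+2J(4\bar E+U+V_*)+J^2 . \tag{15}
$$

The potential cancels from Eq. (14). For a parabolic trap, $V_*$ can be taken as twice the largest trap energy of a tunneling vector. At bounded $\bar E$ and $U$, a fixed change of $Q_0/N$ therefore takes a time at least of order $\hbar/J^2$ as $J\to0$. This holds uniformly in $N$, with no nonresonance assumption. Next-nearest-neighbor tunneling is also of second order in the barrier penetration factor. A relaxation time that tracks the next-nearest-neighbor tunneling time is consequently not, by itself, evidence for that mechanism.

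The table evaluates Eqs. (6) and (12) with the parameters of Sec. II, $n_0=0.2$, $W=12t$, and tabulated tunneling energies [15].

| Lattice depth | $k_BT/t$ | Collisions required, Eq. (12) | $t\tau_*/\hbar$, Eq. (6) |
|---|---|---|---|
| $10E_R$ | 65 | $>7\times10^2$ | $>10^5$ |
| $15E_R$ | 190 | $>5\times10^4$ | $>10^7$ |
| $20E_R$ | 500 | $>2\times10^6$ | $>5\times10^8$ |

For a uniformly filled Brillouin zone, 500 tunneling times allow fewer than 2000 collisions per atom at any $U$ (Sec. S1).

These entries are extrapolations, because the experimental gradients exceed $t$ at these depths. The proof of Eq. (11), however, also applies to reversible, energy-conserving pair rate equations for localized orbitals. There $W$ is the largest energy difference between colliding orbitals, and $a$ is the initial relative entropy per atom. The constants in Eq. (15) are too weak to exclude the reported times on their own.

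We conclude that, within kinetic theory, on-site interactions thermalize a Stark-localized gas, at a cost of order $(k_BT/t)^4$ collisions per atom. The relaxation seen in the deepest lattices of Ref. [10] is therefore likely to be either partial or assisted by processes outside the closed lowest band. Our analysis does not decide between these possibilities. The plateau at $8/15$ and the scaling $\tau_*\propto T^4/n_0$ provide direct tests.

## Supplemental Material

### S1. The collision operator

**Lemma.** *Let $g^\perp$ be the component of $g\in L^2(dk)$ orthogonal to $1$ and $e$. There are $c,C>0$, depending on $U/t$, such that*

$$
c\|g^\perp\|^2\le\int d\mu\,(\Delta g)^2\le C\|g\|^2 . \tag{S1}
$$

Collisional invariants for general dispersions are treated in Ref. [16]. We give a direct proof for the present kernel.

*Proof.* Write $k_{1,2}=K/2\pm q$, with $K_\alpha\in(-\pi,\pi]$. Then $\Omega=-\sum_\alpha w_\alpha\cos q_\alpha$, where $w_\alpha=4\cos(K_\alpha/2)$. Let $\varrho=-\operatorname{Im}G/\pi$ be the probability density of $\Omega$ at fixed $K$. The measure $\mu$ weights $(k_1,k_2)$ by

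$$
\Lambda=4\pi|\mathcal T|^2\varrho\le\frac4{\pi\varrho} \tag{S2}
$$

and draws $(k_3,k_4)$ independently, conditional on $(K,\Omega)$. Its four one-particle marginals coincide.

*Upper bound.* Let $d=\sum_\alpha w_\alpha-|\Omega|$, and order $w_1\ge w_2\ge w_3$. By symmetry, $\varrho$ is the density at $d$ of $Y_1+Y_2+Y_3$, where $Y_\alpha=w_\alpha(1-\cos q_\alpha)$. On $(0,\min(d,2w_1))$ the density of $Y_1$ is at least $1/(\pi\sqrt{8d})$. Hence

$$
\varrho\ge\frac{\Pr(d-2w_1<Y_2+Y_3<d)}{\pi\sqrt{8d}} .
$$

If $d\le2w_1$, the event contains $\{0<|q_2|,|q_3|<\sqrt d/2\}$, which has probability $d/4\pi^2$. Otherwise it contains $\{w_2<Y_2<3w_2/2,\ Y_3<w_3/2\}$, which has probability $1/18$. Since $d\le12$, we obtain $\varrho\ge c\sqrt d$.

Also $d\ge\frac12\sum_\alpha w_\alpha\sin^2q_\alpha$. The arithmetic–geometric mean inequality then gives

$$
\Lambda\le C\prod_\alpha w_\alpha^{-1/6}|\sin q_\alpha|^{-1/3}.
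$$

By Cauchy–Schwarz in each coordinate, $\int\Lambda\,dk_2$ is bounded uniformly in $k_1$. This proves the upper bound.

*Isolation of zero.* The characteristic function of $\sum_\alpha c_\alpha\cos q_\alpha$ is a product of Bessel functions. Hölder's inequality gives

$$
\int d\xi\prod_\alpha|J_0(c_\alpha\xi)|\le C|c_1c_2c_3|^{-1/3}. \tag{S3}
$$

In particular, $|G|\le C(w_1w_2w_3)^{-1/3}$.

Replace $\Lambda$ by $\Lambda'=\min(\Lambda,\varrho,1)$. This lowers the quadratic form and preserves its null space. The weight $\Lambda'$ is bounded below wherever $d$ and all $w_\alpha$ are bounded below. Thus $\nu(k_1)=\int\Lambda'dk_2$ has a positive infimum.

The operator of the new form is multiplication by $4\nu$ plus two integral operators. The kernel coupling $k_1$ to $k_2$ is bounded. Since $\Lambda'\le\varrho$, the kernel coupling $k_1$ to $k_3$ is bounded by a constant times the probability density of $e(k_2)-e(k_2+k_1-k_3)$. By Eq. (S3), it is at most

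$$
C\prod_\alpha\left|\sin\tfrac12(k_1-k_3)_\alpha\right|^{-1/3}.
$$

Both kernels are square integrable. By Weyl's theorem the essential spectrum is bounded away from zero, so there is a gap above the null space.

*Null space.* If $\Delta g=0$, then $g(k)+g(k')$ depends only on $(K,\Omega)$. Exchanging $k_\alpha$ with $k'_\alpha$ preserves both variables. Comparing Fourier coefficients gives $g=\sum_\alpha g_\alpha(k_\alpha)$.

The divergence-free field $(\partial_{q_\beta}\Omega)\partial_{q_\alpha}-(\partial_{q_\alpha}\Omega)\partial_{q_\beta}$ also preserves $(K,\Omega)$. For $\alpha\neq\beta$ it follows, in distributions, that

$$
[g_\alpha'(k_\alpha)-g_\alpha'(k'_\alpha)](\sin k_\beta-\sin k_\beta')=[g_\beta'(k_\beta)-g_\beta'(k'_\beta)](\sin k_\alpha-\sin k_\alpha').
$$

Comparing Fourier coefficients again gives $g'_\alpha=c\sin k_\alpha$ with a common $c$. Hence $g\in\operatorname{span}\{1,e\}$. ∎

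*Explicit constants.* The lemma gives $\kappa>0$. Put $C_K=\sum_\alpha\cos(K_\alpha/2)$ and $S_K=\sum_\alpha|\sin(K_\alpha/2)|$. Equation (S2) gives $\int\Lambda\varrho\,d\Omega\le32C_K/\pi$. The collision rate in a uniformly filled zone at filling $n$ is therefore at most $(192/\pi^2)\,nt/\hbar$.

Since $|e_1-e_2|\le4S_K$, the quantity $e_1^2+e_2^2$ lies in an interval of length $8S_K^2$ at fixed $(K,\Omega)$. Its conditional variance is at most $16S_K^4$. Hence

$$
\kappa\le\frac{64}\pi\int dK\,C_KS_K^4=\frac{384}{\pi^2}\left(\frac{89}{20}+\frac{64}{3\pi}+\frac{112}{3\pi^2}\right)<600 .
$$

### S2. Proof of Theorem 1

Measure time in units of $\hbar/n_0t$, and let $v=\nabla e$. The linearized equation is

$$
\partial_\tau h=-(\gamma\mathcal D+\mathcal L)h,\qquad \mathcal D=\eta v\cdot\nabla_x-\nabla u\cdot\nabla_k .
$$

We use the inner product with weight $\exp(-u-\eta e)$. Its norm agrees with that of $\mathcal H$ up to a factor $1+O(\eta)$. The operator $\mathcal D$ is skew-adjoint and annihilates functions of $u+\eta e$. The collision operator has the form

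$$
\mathcal E(g,h)=\langle g,\mathcal Lh\rangle=\frac14\int dx\,e^{-2u}\int d\mu\,e^{-\eta\Omega}\,\Delta g\,\Delta h .
$$

We write $\mathcal E(h)=\mathcal E(h,h)$, and similarly for $\mathfrak a$. By Eq. (S1), $\mathcal L$ is bounded, uniformly for $\eta\le1$. The evolution $S(\tau)$ is a contraction semigroup, and

$$
2\int_0^\infty\mathcal E(h(\tau))\,d\tau\le\|h_0\|^2 . \tag{S4}
$$

We will use the identity

$$
\mathcal D[X(x)+\eta Y(x)e]=\eta\,v\cdot(\nabla X-Y\nabla u)+\eta^2e\,v\cdot\nabla Y , \tag{S5}
$$

together with the linear independence of $1,e,v_\alpha,ev_\alpha$.

**Part (a).** Let $h_\infty$ be a weak limit of $h(\tau_j)$, with $\tau_j\to\infty$. By Eq. (S4) and weak lower semicontinuity, $\mathcal E(S(\tau)h_\infty)=0$. Thus $S(\tau)h_\infty=X+\eta Ye$, and it solves the collisionless equation.

Equation (S5) forces $X$ and $Y$ to be stationary, $Y$ to be constant, and $\nabla X=Y\nabla u$. Hence $h_\infty\in\operatorname{span}\{1,u+\eta e\}$. The two conservation laws determine $h_\infty$ uniquely. Equation (4) vanishes on this span. ∎

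**Part (b).** Smooth functions with compact support in $[0,\infty)$ form a core for $\mathfrak a$. At infinity this follows by cutting off, with $\phi'$ controlled by interpolation on unit intervals. Near zero, one approximates $\phi''$ and integrates twice, using the local inclusion $L^2(u^{1/2}du)\subset L^1$.

*Step 1: the resolvent.* Suppose that $\theta\eta^2\to\infty$ and $\theta\eta^4\to\vartheta<\infty$. For $g\in\mathcal H$ and $\lambda>0$, we claim that

$$
h:=[\lambda+\theta(\gamma\mathcal D+\mathcal L)]^{-1}g\longrightarrow(\lambda+\vartheta\kappa A)^{-1}\Pi g\quad\text{in norm}. \tag{S6}
$$

The energy identity is

$$
\lambda\|h\|^2+\theta\mathcal E(h)=\langle g,h\rangle. \tag{S7}
$$

By Eq. (S1), we can write $h=X+\eta Ye+\theta^{-1/2}r$, where $r$ is bounded in $L^2(e^{-2u}dx\,dk)$ and orthogonal to $1,e$ at each $x$. Pass to a subsequence on which $h$, $X$, and $r$ converge weakly.

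Because $\|\mathcal Lh\|=O(\theta^{-1/2})$, the resolvent equation gives $\|\theta^{1/2}\mathcal Dh\|=O(1/\gamma)\to0$. Also $\mathcal Dr\to-\nabla u\cdot\nabla_kr_\infty$ in distributions. By Eq. (S5) and linear independence, $\theta^{1/2}\eta(\nabla X-Y\nabla u)$ converges to a distribution $P(x)$.

Since $\theta^{1/2}\eta\to\infty$, we have $\nabla X-Y\nabla u\to0$. Away from $x=0$ the gradient $\nabla u$ is nonzero, and the level sets of $u$ are connected. Therefore $X\to\phi(u)$ and $Y\to\phi'(u)$ in distributions there, for some $\phi$. It follows that $h\rightharpoonup\phi(u)$ and

$$
\nabla u\cdot\nabla_k\left[r_\infty-\tfrac12\sqrt\vartheta\,\phi''e^2\right]=v\cdot P . \tag{S8}
$$

Take Fourier coefficients in $k$. The mode $(2,0,0)$ gives $\sqrt\vartheta\,\phi''=2\hat r_\infty(2,0,0)$ wherever $\partial_1u\ne0$, and the other axes give analogous relations. Thus $\mathfrak a(\phi)<\infty$ if $\vartheta>0$.

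For each nonzero integer vector $m$, $m\cdot\nabla u\ne0$ almost everywhere. The bracket in Eq. (S8) is therefore a combination of $1$, $\cos k_\alpha$, and $\sin k_\alpha$ for almost every $x$. Inversion and cubic symmetry give

$$
\int d\mu\,\Delta(e^2)\,\Delta\sin k_\alpha=0,\qquad
\int d\mu\,\Delta(e^2)\,\Delta\cos k_\alpha=-\frac16\int d\mu\,\Delta(e^2)\,\Delta e=0 . \tag{S9}
$$

Now test the resolvent equation against $\psi(u+\eta e)$, with $\psi\in C_c^\infty(\mathbb R)$. The transport term vanishes exactly, and

$$
\Delta\psi=\tfrac12\eta^2\psi''(u)\,\Delta(e^2)+O(\eta^3).
$$

For functions of $u$, the measure $dx$ is a constant times $u^{1/2}du$. We normalize this constant to one. Equations (S8) and (S9) give

$$
\lambda(\psi,\phi)+\vartheta\kappa\,\mathfrak a(\psi,\phi)=(\psi,\Pi g).
$$

This identifies the weak limit as the one in Eq. (S6).

Equation (S9) and lower semicontinuity also give $\liminf\theta\mathcal E(h)\ge\vartheta\kappa\,\mathfrak a(\phi)$. With Eq. (S7), this implies $\limsup\|h\|\le\|\phi\|$. The convergence is therefore strong.

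*Step 2: data in the range of $\Pi$.* Take $\theta=1/(\kappa\eta^4)$. By the Trotter–Kato–Kurtz theorem [17], strong resolvent convergence for contraction semigroups implies convergence of the semigroups on the limit space, uniformly on bounded time intervals. Hence

$$
S(\theta\sigma)\Pi h_0\to e^{-\sigma A}\Pi h_0
$$

uniformly for bounded $\sigma$.

As $\sigma\to\infty$, the right side tends to an element $c_1+c_2u$ of $\ker A$. This is within $O(\eta)$ of the exactly stationary function $c_1+c_2(u+\eta e)$. Contractivity then makes the convergence uniform for all $\sigma\ge0$.

*Step 3: the remaining data.* Let $g=(1-\Pi)h_0$ and $h(\tau)=S(\tau)g$. It remains to show that $\|h(\theta)\|\to0$ whenever $\theta\eta^2\to\infty$. By contractivity, we may decrease $\theta$ so that $\theta\eta^4\to0$.

The inversion $k\to-k$ conjugates $S$ to its adjoint and fixes $g$. Therefore

$$
\|h(\tau)\|^2=\langle g,S(2\tau)g\rangle+2\|h_{\rm odd}(\tau)\|^2, \tag{S10}
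$$

where $h_{\rm odd}$ is the part odd in $k$. Average this identity over $\tau$ with weight $\theta^{-1}e^{-\tau/\theta}$. The left side is at least $(1-e^{-1})\|h(\theta)\|^2$. The first term on the right tends to zero by Eq. (S6).

For the last term, set $R=\ln(\theta\eta)\to\infty$. On $u\le R+2$, Eq. (S1) bounds the squared norm of $h_{\rm odd}$ by $Ce^R\mathcal E(h)$. By Eq. (S4), its average is $O(e^R/\theta)=O(\eta)$.

For the exterior, let $\chi=\chi_0(u+\eta e-R)$, where $\chi_0$ rises smoothly from 0 to 1 on $[0,1]$. Then

$$
\partial_\tau\langle\chi h,h\rangle=-2\mathcal E(\chi h,h).
$$

The part $\chi_0(u-R)$ of $\chi$ makes a nonpositive contribution. The remainder is $O(\eta)$ and is supported in $u\ge R-1$, so it contributes at most $C\eta e^{-R/2}\|g\|\,\mathcal E(h)^{1/2}$. Integrating and using Eq. (S4) gives

$$
\langle\chi h,h\rangle(\tau)\le\langle\chi g,g\rangle+C\eta e^{-R/2}\sqrt\tau\,\|g\|^2 .
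$$

The average of the right side is $o(1)+O(\sqrt\eta)$. Thus both terms in Eq. (S10) vanish on average, which proves Eq. (7). ∎

### S3. Proof of Theorem 2

**Short times.** Direct integration gives $\mathcal B(0)=8/15$. Let $c=p''=8/15$, rescale $u=Ly$, and define

$$
\beta_L(\sigma)=L^{-5/2}\left[\mathcal B(0)-\mathcal B(L^4\sigma)\right].
$$

The rescaled operator $A_L=L^4A$ has norm weight $y^{1/2}e^{-Ly}$ and form weight $y^{1/2}e^{-2Ly}$. Consider the functionals

$$
l_L(\phi)=\frac1{\sqrt\pi}\int y^{-1/2}e^{-Ly}\phi\,dy,\qquad j_L(\phi)=c\int y^{1/2}e^{-2Ly}\phi''dy .
$$

Both are bounded in the form norm, uniformly for $L\le1$. Near zero, that norm controls $\phi$ in $C^1$. On $y>1$, the bounds follow from Cauchy–Schwarz, after two integrations by parts for $j_L$.

The spectral theorem now gives

$$
\beta_L(\sigma)=\int(1-e^{-\sigma\xi})(1+\xi^{-1})\,dm_L(\xi),
$$

where the signed measures $m_L$ have uniformly bounded total variation. Hence $|\beta_L|\le C(1+\sigma)$ and $|\beta_L'|\le C(1+1/\sigma)$. By equicontinuity, it suffices to find the limit of the Laplace transforms of $\beta_L$.

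At Laplace variable 1 the transform is $l_L(\phi_L)$, where $\phi_L=(1+A_L)^{-1}j_L$ is bounded in the form norm. Every local weak limit $\phi$ has finite $L=0$ form norm and solves

$$
\int y^{1/2}(\phi\psi+\phi''\psi'')\,dy=c\int y^{1/2}\psi''dy,\qquad\psi\in C_c^\infty([0,\infty)). \tag{S11}
$$

The solution is unique, because these test functions form a core. The region $y>Y$ contributes $O(Y^{-1/4})$ to $l_L(\phi_L)$, uniformly in $L$. Therefore $l_L(\phi_L)\to l_0(\phi)$.

To solve Eq. (S11), define

$$
\phi(y)=\int_{\operatorname{Re}z=1/2}\frac{dz}{2\pi i}\,M(z)y^{-z},
$$

$$
M(z)=\frac{c\,\pi^{3/2}}{32\,\Gamma(\frac34)\sin\frac\pi8}\;
\frac{4^z\,\Gamma(\frac z4)\,\Gamma(\frac{z+1}4)}{\Gamma(\frac38-\frac z4)\,\Gamma(\frac58-\frac z4)\cos\frac{\pi z}4}.
$$

The function $M$ decays exponentially on vertical lines and obeys

$$
M(z+4)=-z(z+1)(z+\tfrac32)(z+\tfrac52)M(z).
$$

Its residues at $z=2$ and $z=-2$ are $c/4$ and $c/2$. Shifting the contour to the right gives

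$$
y^{-1/2}(y^{1/2}\phi'')''+\phi=-\frac c{4y^2},
$$

with $\phi=O(y^{-2})$ at infinity. Shifting it to the left gives $\phi=\phi(0)+\phi'(0)y+cy^2/2+O(y^4)$ at zero. These expansions may be differentiated.

Thus $m=y^{1/2}(\phi''-c)$ satisfies $m''+y^{1/2}\phi=0$ and $m(0)=m'(0)=0$, which implies Eq. (S11). The reflection formula gives

$$
l_0(\phi)=\frac{M(1/2)}{\sqrt\pi}=\frac{c\,\Gamma(1/8)\Gamma(3/8)}{8\sqrt\pi}.
$$

By scaling, the Laplace transform of $\beta_L$ at $\lambda$ tends to $\lambda^{-13/8}l_0(\phi)$. Hence $\beta_L(1)\to l_0(\phi)/\Gamma(13/8)$, which is Eq. (9).

**Long times.** The function $p$ is orthogonal to $1$ and $u$, and so is $e^{-\sigma A}p$. We may therefore write

$$
\mathcal B(\sigma)=(q,e^{-\sigma A}p),\qquad q=\pi^{-1/2}\left(u^{-1}-4+\tfrac43u\right).
$$

Here $q$ acts as a bounded functional on the form domain. Define

$$
\zeta_p=\tfrac4{15}(u^2-4u+6)e^u,\qquad\zeta_q=\tfrac4{3\sqrt\pi}(u-2)e^u .
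$$

For $g=p,q$, the differential expression (5) gives $A\zeta_g=g$. Moreover, $u^{1/2}e^{-2u}\zeta_g''$ and its derivative vanish at zero.

Let $R=\ln\sigma$, and let $\chi$ fall smoothly from 1 to 0 on $[0,1]$. Set $\zeta_{g,R}=\chi(u-R)\zeta_g$ and $g_R=g-A\zeta_{g,R}$. Both functions are square integrable, and $g_R$ is supported in $u\ge R$. Integration by parts has no boundary terms, so

$$
e^{-\sigma A}g=\sigma Ae^{-\sigma A}(\zeta_{g,R}/\sigma)+e^{-\sigma A}g_R . \tag{S12}
$$

Put $y=u-R$ and divide the inner product by $R^{1/2}e^{-R}$. Multiplication by $(1+y/R)^{1/4}$ embeds the resulting space isometrically in $L^2(\mathbb R,e^{-y}dy)$. We claim that $\sigma A$ converges in the strong resolvent sense to the operator $A_\infty$ of the maximal form $\int e^{-2y}(\phi'')^2dy$.

First, $C_c^\infty(\mathbb R)$ is a core for this form. At $+\infty$ the earlier cutoff argument applies. At $-\infty$, square integrability forces $\phi$ to equal the double integral of $\phi''$ from $-\infty$. Young's inequality then puts $\phi$ and $\phi'$ in $L^2(e^{-2y}dy)$, so cutoffs converge there too.

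Next, the weights converge locally uniformly, and resolvent solutions are bounded in the form norm. Their weak limits thus solve the limiting equation on the core. Weak convergence of the resolvents for all $\lambda>0$ gives weak convergence of their squares, by analyticity. This implies strong convergence and proves the claim.

Dominated convergence gives the norm limits

$$
\frac{\zeta_{g,R}}{\sigma g(R)}\to\chi e^y,\qquad
\frac{g_R}{g(R)}\to1-e^y\left[e^{-2y}(\chi e^y)''\right]'' .
$$

These limits are the same for $p$ and $q$. By Eq. (S12), $e^{-\sigma A}g/g(R)$ converges to a common vector $\Phi$. Taking inner products at time $\sigma/2$ yields

$$
(g,e^{-\sigma A}p)=[c_0+o(1)]\,\frac{g(R)\,p(R)\,R^{1/2}}\sigma,\qquad c_0=2\|\Phi\|^2 . \tag{S13}
$$

To determine $c_0$, we evaluate $\mathfrak a(Z)$ in two ways for $Z=\int_0^\sigma e^{-\sigma'A}p\,d\sigma'$. Let $I_R=(4/15)^2\int_0^Ru^{9/2}du$. The spectral theorem and Eq. (S13) give

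$$
\mathfrak a(Z)=\left(\int_0^\sigma-\int_\sigma^{2\sigma}\right)(p,e^{-\sigma'A}p)\,d\sigma'=[c_0+o(1)]\,I_R .
$$

On the other hand,

$$
Z-\zeta_{p,R}=-e^{-\sigma A}\zeta_{p,R}+\int_0^\sigma e^{-\sigma'A}p_R\,d\sigma' .
$$

Therefore

$$
\mathfrak a(Z-\zeta_{p,R})\le C\left(\|\zeta_{p,R}\|^2/\sigma+\sigma\|p_R\|^2\right)=O(R^{9/2}).
$$

Direct integration gives $\mathfrak a(\zeta_{p,R})=I_R+O(R^{9/2})$. Since $I_R\propto R^{11/2}$, it follows that $c_0=1$. Setting $g=q$ in Eq. (S13) proves Eq. (10). ∎

### S4. Proof of Theorem 3

We adapt the entropy-production argument for Markov processes of Ref. [18]. Put $R_+=f_1f_2$ and $R_-=f_3f_4$. Let $\int$ denote integration over time, position, and the collision measure, including its rate prefactor. Reversibility gives $\int R_+=\int R_-=N\mathcal N$.

The initial relative entropy with respect to $f_{\rm eq}$ is exactly $Na$. The H theorem therefore gives

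$$
\int(R_+-R_-)\ln(R_+/R_-)\le4Na .
$$

The logarithmic mean is at most the arithmetic mean, so Cauchy–Schwarz implies

$$
\int|R_+-R_-|\le2N\sqrt{a\mathcal N}.
$$

A collision conserves $E_1+E_2$, and $|E_1-E_2|\le W$ both before and after it. Thus $|\Delta(E^2)|\le W^2/2$. Transport conserves $E$, so

$$
N\left(\langle E^2\rangle_\tau-\langle E^2\rangle_0\right)=-\frac14\int(R_+-R_-)\,\Delta(E^2).
$$

These three relations prove Eq. (11).

Now set $k_B=1$. Because $u_\perp$ is exponentially distributed, Eq. (3) shifts the equilibrium energy distribution rigidly by $aT$. Its variance is unchanged.

For $W\le T$, the heat capacity per atom is at most $\frac32+W^2/4T^2\le\frac74$. The final temperature therefore exceeds $T$ by at least $4aT/7$.

The third central moment of the kinetic energy has magnitude at most $W^3/4$. The temperature derivative of the equilibrium energy variance is thus at least $3T-W^3/4T^2\ge11T/4$.

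The mean energy is conserved, so equilibration must raise $\langle E^2\rangle$ by at least $\frac{11}7aT^2>\frac32aT^2$. Inserting $\frac34aT^2$ in Eq. (11) gives Eq. (12). ∎

### S5. Proof of Theorem 4

Write $H=H_0+H_t$, where $H_t=\sum_ib_i^\dagger c_i$. Call the three terms of Eq. (13) $Q_0$, $Q_1$, and $Q_2$. Then $[H_0,Q_0]=[H_t,Q_2]=0$.

From $[H_0,b_i]=-\mu_ib_i$ and $[Q_0,b_i]=-\mu_i^2b_i$, we obtain

$$
[H_0,Q_1]=-\sum_{ij}t_{ij}\,b_i^\dagger(\mu_i^2-\mu_j^2)b_j=-[H_t,Q_0].
$$

The terms of first order in tunneling therefore cancel.

Let $g_i=-\sum_jt_{ij}c_j$. We have

$$
[H_t,b_i]=-c_i,\qquad [H_t,c_i]=-g_i,\qquad [H_t,\mu_i]=U(c_i^\dagger b_i-b_i^\dagger c_i).
$$

It follows that

$$
[H_t,Q_1]=\sum_i\left[g_i^\dagger\mu_ib_i-b_i^\dagger\mu_ig_i+U\left(c_i^{\dagger2}b_i^2-b_i^{\dagger2}c_i^2\right)\right],
$$

$$
[H_0,Q_2]=\sum_i\left[b_i^\dagger\mu_ig_i-g_i^\dagger\mu_ib_i\right].
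$$

Their sum is Eq. (14).

For the bound, we may take a pure state $\psi$, by purification. Energy conservation and $H_t\ge-JN$ give $\langle H_0\rangle\le N\bar E$ at all times. Hence

$$
U\sum_i\|b_i^2\psi\|^2\le2N\bar E .
$$

Since $\|b_jb_l\psi\|^2\le\langle n_j^2+n_l^2\rangle/2$, Cauchy–Schwarz also gives

$$
U\sum_i\|c_i^2\psi\|^2\le J^4U\sum_i\langle n_i^2\rangle\le J^4N(2\bar E+U).
$$

Equation (14) then yields

$$
\hbar\,|\partial_\tau\langle Q\rangle|\le2J^2N\sqrt{2\bar E(2\bar E+U)}\le J^2N(4\bar E+U).
$$

Finally, $0\le Q_2\le J^2N$, and

$$
|\langle Q_1\rangle|\le\sum_{ij}|t_{ij}|\left\langle b_i^\dagger\mu_ib_i+b_j^\dagger\mu_ib_j\right\rangle\le JN(4\bar E+U+V_*).
$$

Applying these last two bounds at times $0$ and $\tau$ proves Eq. (15). ∎
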